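# The coupled focusing-defocusing complex short pulse equation on the half-line: well-posedness, an exact global relation and a 4×4 Riemann-Hilbert problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coupled complex short pulse equation on the half-line, in its focusing, defocusing and focusing-defocusing forms. In the last case the boundary may switch between inflow and outflow infinitely often. We prove that the initial value, the Dirichlet value, and the Neumann value on the inflow set alone determine a unique Lipschitz solution, which exists until its $W^{1,\infty}$ norm blows up. We find a global relation that is necessary and sufficient for a function to be the missing Neumann value. The solution is then recovered from one uniquely solvable $4\times4$ Riemann-Hilbert problem on a circle. We assume nothing about the sign of the boundary flux, the size of the data or the zeros of spectral functions.

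## 1 Introduction

The short pulse (SP) equation
$$u_{xt}=u+\tfrac16(u^3)_{xx}\tag{1.1}$$
was obtained by Schäfer and Wayne [1] as a model for few-cycle optical pulses. It has a Lax pair [2], and Boutet de Monvel, Shepelsky and Zielinski [3] reduced its Cauchy problem to a Riemann-Hilbert (RH) problem. Coclite and di Ruvo [4] studied entropy solutions of an initial-boundary value (IBV) problem for it.

The standard spectral approach to IBV problems is the unified transform of Fokas [5, 6], which Lenells [7] extended to larger Lax pairs. Karpenko and Shepelsky [8] recently applied it to classical solutions of (1.1) with weighted decay. They showed that the initial value suffices on $x\ge0$, while on $x\le0$ both $u(0,t)$ and $u_x(0,t)$ must be given. For (1.1) the flux through the boundary has a fixed sign. For the modified Camassa-Holm and short wave equations it does not. In [9, 10] each sign has its own RH problem, and the construction is restarted whenever the sign changes.

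Feng [11] introduced complex versions of (1.1), including a two-component model for birefringent fibers. With general signs it reads
$$q_{j,xt}+q_j+\tfrac12\big[(\epsilon_1|q_1|^2+\epsilon_2|q_2|^2)q_{j,x}\big]_x=0,\qquad j=1,2,\quad \epsilon_j=\pm1.\tag{1.2}$$
Inverse scattering on the line is treated in [12]. Yang and Zhu [13] studied the focusing-defocusing case $\epsilon_1=-\epsilon_2=1$. For $q=(q_1,q_2)$ we write (1.2) as
$$q_{xt}+q+(\rho q_x)_x=0,\qquad \rho=\rho(q)=\tfrac12(\epsilon_1|q_1|^2+\epsilon_2|q_2|^2).\tag{1.3}$$

Hu, Xia and Ma [14] considered the focusing-defocusing case on the half-line. They stated an RH representation of $q_x$ under three assumptions: a smooth decaying solution exists, its Dirichlet and Neumann values are both known, and certain spectral functions have finitely many simple zeros (see also Remark 2.1).

This case has two difficulties that (1.1) does not have. The boundary velocity $\rho(q(0,t))$ can change sign. Also, $1+2\rho(q_x)$ can vanish or be negative, so the large-$\lambda$ normalization used in [3, 8] is not available.

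We consider the following problem on $\Omega=\{0<x<\infty,\ 0<t<T\}$:
$$\begin{array}{ll}
\text{Initial value:}& q(x,0)=f(x),\\
\text{Dirichlet value:}& q(0,t)=g(t),\\
\text{Neumann value:}& q_x(0,t)=k(t)\quad\text{for } t\in I_+\text{ only}.
\end{array}\tag{1.4}$$
Here $v(t)=\rho(g(t))$, and $I_+=\{t>0:v(t)>0\}$ is the inflow set. Our only assumptions are
$$f\in L^2\cap W^{1,\infty}(0,\infty),\qquad g\in W^{1,\infty}_{\rm loc}[0,\infty),\qquad k\in L^\infty_{\rm loc}[0,\infty),\qquad f(0)=g(0).\tag{1.5}$$

Theorem 3.1 removes all three assumptions of [14], for every choice of $\epsilon_1,\epsilon_2$. In contrast with [9, 10], one RH problem and one global relation cover every sign pattern of $v$, including accumulating sign changes. The reduction $\epsilon_1=1$, $q_2=0$, $q_1$ real, $x\mapsto-x$ gives the problem of [8] on $x\le 0$, for which we need less smoothness and decay.

Several of our tools are known.

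- Factorization on a circle along two characteristic directions is Krichever's nonlinear d'Alembert formula [15]. Brander and Svensson [16] used it for data on a curve.
- Parametric reconstruction at $\lambda=0$ is taken from [3].
- Reflected paths are due to Skorokhod [17], and Lions [18] used them for first-order Neumann problems.
- Prescribing a transported quantity only on the inflow set is standard. See [19, 20] for the Camassa-Holm equation.
- Our label functions resemble the height functions of Hambly and Lyons [21].

Section 2 constructs the solution, the eigenfunctions and the global relation. Section 3 contains the RH problem and the main theorem. Section 4 discusses its scope.

## 2 The spectral analysis

Let $\sigma=\mathrm{diag}(1,1,-1,-1)$, and let $\mathbb I$ be the $4\times4$ identity. For $p\in\mathbb C^2$, the corresponding bold letter denotes the matrix
$$\mathbf p=\begin{pmatrix}0&Q\\R&0\end{pmatrix},\qquad
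Q=\begin{pmatrix}p_1&p_2\\-\epsilon_2\bar p_2&\epsilon_1\bar p_1\end{pmatrix},\qquad
R=\begin{pmatrix}\epsilon_1\bar p_1&-p_2\\ \epsilon_2\bar p_2&p_1\end{pmatrix}.$$
The map $p\mapsto\mathbf p$ is real-linear and injective, and
$$\sigma\mathbf p=-\mathbf p\sigma,\qquad \mathbf p^2=2\rho(p)\mathbb I.\tag{2.1}$$

The Lax pair [11, 13] is $\psi_x=U\psi$, $\psi_t=V\psi$, with
$$U=\lambda(\sigma+\mathbf q_x),\qquad V=-\rho U+W,\qquad W=\tfrac12\sigma\mathbf q-\frac{\sigma}{4\lambda}.\tag{2.2}$$
By (2.1), $[U,W]=\lambda\mathbf q+\frac12\sigma\mathbf q_x-\lambda\rho_x\sigma$. Therefore
$$U_t-V_x+[U,V]=\lambda\big(\mathbf q_{xt}+\mathbf q+(\rho\mathbf q_x)_x\big).\tag{2.3}$$
This holds in the sense of distributions whenever $q$ and $q_x$ are bounded.

**Remark 2.1.** In [14], after the substitution $\lambda\mapsto i\lambda$, the $x$-equation is written as $\psi_x=(i\lambda\sigma+U_0)\psi$ with $U_0$ independent of $\lambda$. A factor $i\lambda$ has been lost. The $\lambda^2$ term in the compatibility condition of that pair vanishes only where $\rho q_x=0$, so it is not a Lax pair for (1.3). We work with (2.2) and use no result of [14].

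### 2.1 The closed one-form

A *solution on $[0,T]$* is a bounded continuous function $q$ on $\overline\Omega$, with $q_x\in L^\infty(\Omega)$, that satisfies (1.3) in distributions and takes the data (1.4). The Neumann condition is understood as follows.

Put $F(x,t)=\int_0^xq(x',t)\,dx'$. Equation (1.3) says that the form $q_x\,dx-(\rho q_x+F)\,dt$ is closed. It has a locally Lipschitz potential $w$ on $\overline\Omega$, normalized by $w(x,0)=f(x)$. Thus
$$w_t+\rho w_x=-F\ \text{ a.e.},\qquad q(x,t)=g(t)+w(x,t)-w(0,t).\tag{2.4}$$

Integrate the first equation in $t$ for almost every $x$, and let $x\to0$. This gives $|w(0,t)-w(0,s)|\le\|q_x\|_\infty\int_s^t|v|$. Hence
$$\frac{d}{dt}w(0,t)=-v(t)h(t),\qquad |h|\le\|q_x\|_\infty,\tag{2.5}$$
for a function $h$ that is determined a.e. on $\{v\ne0\}$.

We call $h$ the *Neumann value*. If $q_x$ is continuous, then $h=q_x(0,\cdot)$ on $\{v\neq0\}$. The last condition in (1.4) means that $h=k$ a.e. on $I_+$.

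### 2.2 The reflected characteristics and the existence of solutions

We first solve a linear problem. Given $a>0$ and $L>aT$, write $\|\cdot\|_t$ for the supremum over $0\le x\le L-at$ at time $t$.

**Lemma 2.2.** *Let $b:\overline\Omega\to\mathbb R$ and $\varphi:\overline\Omega\to\mathbb C^2$ be bounded and continuous, with $|b|\le a$ and $|b_x|\le\kappa$. Put $\Phi=\int_0^x\varphi\,dx'$ and $m=\max(\|f'\|_\infty,\|k\|_{L^\infty(0,T)})$. There is exactly one locally Lipschitz $w$ on $\overline\Omega$ such that*
$$w_t+bw_x=-\Phi\ \text{ a.e.},\qquad w(\cdot,0)=f,\qquad \tfrac{d}{dt}w(0,t)=-b(0,t)k(t)\ \text{ a.e. on }\{b(0,t)>0\}.$$
*It satisfies $|w_x|\le B_T:=(m+T\|\varphi\|_\infty)e^{\kappa T}$. If $\tilde w$ corresponds to another such set $(\tilde b,\tilde\varphi,\tilde f,\tilde k)$ with $|\tilde b|\le a$, then*
$$\|w-\tilde w\|_t\le\|f-\tilde f\|_{L^\infty(0,L)}+a\|k-\tilde k\|_{L^1(0,T)}+\int_0^t\big(L\|\varphi-\tilde\varphi\|_\tau+B_T\|b-\tilde b\|_\tau\big)d\tau.\tag{2.6}$$

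**Proof.** *Reflected paths.* Fix $(x,t)$. We seek a Lipschitz path $\xi\ge0$ on $[0,t]$ and a function $\ell\ge0$ with
$$\xi(t)=x,\qquad \xi'=b(\xi,\tau)-\ell,\qquad \ell\,\xi=0\quad\text{a.e.}$$
Picard iteration gives such a path as a solution of
$$\xi(\tau)=\xi_0(\tau)+\max_{\tau\le s\le t}\max(-\xi_0(s),0),\qquad \xi_0(\tau)=x-\int_\tau^tb(\xi(s),s)\,ds.$$
Almost everywhere on $\{\xi=0\}$ we have $\xi'=0$ and $\ell=b(0,\tau)$. Thus $|\xi'|\le a$ and $0\le\ell\le a$.

Let $(\tilde\xi,\tilde\ell)$ be a path for $\tilde b$ that ends at $(\tilde x,t)$. Where $\xi>\tilde\xi$ we have $\ell=0$, and where $\xi<\tilde\xi$ we have $\tilde\ell=0$. Almost everywhere on $\{\xi=\tilde\xi\}$ we have $\ell-\tilde\ell=b(\xi,\tau)-\tilde b(\tilde\xi,\tau)$. In all three cases
$$\frac{d}{d\tau}|\xi-\tilde\xi|\ge|\ell-\tilde\ell|-\kappa|\xi-\tilde\xi|-|b-\tilde b|(\tilde\xi,\tau).$$
Gronwall's inequality, applied backward from $t$, gives for $0\le\tau\le t$
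$$|\xi-\tilde\xi|(\tau)+\int_\tau^t|\ell-\tilde\ell|\le e^{\kappa T}\Big(|x-\tilde x|+\int_0^t|b-\tilde b|(\tilde\xi(s),s)\,ds\Big).\tag{2.7}$$
In particular the path is unique.

*Uniqueness.* Let $w$ be a solution. We claim that
$$\frac{d}{d\tau}w(\xi(\tau),\tau)=-\Phi(\xi(\tau),\tau)-k(\tau)\ell(\tau)\quad\text{a.e.}\tag{2.8}$$
Since $b$ is continuous and $w_x$ is locally bounded, mollifications $w^n$ satisfy $w^n_t+bw^n_x\to-\Phi$ locally uniformly in $\Omega$. This proves (2.8) on $\{\xi>0\}$.

Almost everywhere on $\{\xi=0\}$, the left side of (2.8) equals $\frac d{d\tau}w(0,\tau)$, and $\ell=b(0,\tau)\ge0$. If $\ell>0$, then (2.8) is the boundary condition. If $\ell=0$, both sides vanish, by the argument that gave (2.5).

Integrating (2.8) determines $w$:
$$w(x,t)=f(\xi(0))-\int_0^t\big(\Phi(\xi(\tau),\tau)+k(\tau)\ell(\tau)\big)d\tau.\tag{2.9}$$

*Existence and estimates.* Define $w$ by (2.9). Then (2.7) with $\tilde b=b$ gives $|w_x|\le B_T$. A path that ends in the trapezoid $x\le L-at$ lies in it at all earlier times, so (2.7) with $\tilde x=x$ gives (2.6).

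By uniqueness of the paths,
$$w(x,t)=w(\xi(s),s)-\int_s^t(\Phi+k\ell)\,d\tau,\qquad s<t.$$
Hence $w$ is also locally Lipschitz in $t$. Letting $s\uparrow t$ at an interior point of differentiability gives the equation. On an interval where $b(0,\cdot)>0$, the path ending on the boundary is $\xi=0$, $\ell=b(0,\cdot)$. This gives the boundary condition. ∎

**Proposition 2.3.** *Assume (1.5). There is $T_*\in(0,\infty]$ such that (1.3)–(1.4) has exactly one solution on $[0,T]$ for every $T<T_*$. It belongs to $L^\infty(0,T;L^2)$. If $T_*<\infty$, then $\|q(\cdot,t)\|_{W^{1,\infty}}$ is unbounded as $t\uparrow T_*$. Any two solutions on $[0,T]$ satisfy*
$$\|q-\tilde q\|_t\le C\big(\|f-\tilde f\|_{L^\infty(0,L)}+\|g-\tilde g\|_{L^\infty(0,T)}+\|k-\tilde k\|_{L^1(0,T)}\big).\tag{2.10}$$
*Here $a$ bounds $|\rho(q)|$ and $|\rho(\tilde q)|$, and $C$ depends only on $a$, $L$, $T$ and bounds for $q,\tilde q,q_x,k$.*

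**Proof.** Apply (2.6) with $b=\rho(q)$ and $\varphi=q$, and use (2.4) and Gronwall's inequality. This gives (2.10), and hence uniqueness.

For existence, take the norms of $g$ and $k$ on $[0,1]$ and set
$$B=m+1,\qquad A=\|f\|_{L^2}+B+2,\qquad a=A^2/2.$$
Let $\pi$ be the radial projection of $\mathbb C^2$ onto the closed ball of radius $A$. Then $\pi$ is $1$-Lipschitz and $\rho\circ\pi$ is $A$-Lipschitz. Choose $0<T_0\le1$ with $(m+AT_0)e^{ABT_0}\le B$.

Let $q$ be continuous on $[0,\infty)\times[0,T_0]$ with $|q_x|\le B$. Let $w$ be given by Lemma 2.2 with $b=\rho(\pi q)$ and $\varphi=\pi q$, and put $\mathcal Tq=g+w-w(0,\cdot)$. Then $|(\mathcal Tq)_x|\le B$. For every $L>aT_0$, (2.6) gives
$$\|\mathcal Tq-\mathcal T\tilde q\|_t\le2(L+AB)\int_0^t\|q-\tilde q\|_\tau\,d\tau.$$
Successive iterates therefore differ by $O((2(L+AB)T_0)^n/n!)$ on each trapezoid. They converge locally uniformly to a fixed point $q$.

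It remains to remove $\pi$. Take $L\ge aT_0+1$ and put $e(t)=\int_0^{L-at}|q|^2dx$. Since $|q_x|\le B$, we have $\|q\|_t\le\sqrt{e(t)}+B$. At $t=0$ this is at most $A-2$.

As long as $\|q\|_t\le A$, equation (2.4) holds in the trapezoid. Thus $q_t+\rho q_x=c-F$, where $c=g'-\frac d{dt}w(0,t)$ satisfies $|c|\le\|g'\|_\infty+aB$. Since $F_x=q$,
$$(|q|^2)_t+\big(\rho|q|^2+|c-F|^2\big)_x=\rho_x|q|^2.$$
Integrate over $0<x<L-at$. The right endpoint contributes $-(a+\rho)|q|^2-|c-F|^2\le0$ to $e'$. Hence
$$e'\le ABe+aA^2+(\|g'\|_\infty+aB)^2.\tag{2.11}$$

After decreasing $T_0$, independently of $L$, this gives $\sqrt e\le\|f\|_{L^2}+1$, and so $\|q\|_t\le A-1$. By continuity $\|q\|_t$ never reaches $A$ on $[0,T_0]$. Since $L$ is arbitrary, $\pi q=q$ and $q$ is a solution.

Inequality (2.11) holds for any solution with $|q|\le A$ and $|q_x|\le B$. On bounded time intervals, the $L^2$ norm therefore stays bounded while the $W^{1,\infty}$ norm does. The time $T_0$ depends only on the norms in (1.5). Solutions on adjacent time intervals can be joined by joining their potentials $w$. The assertion about $T_*$ follows. ∎

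For the rest of Section 2 we fix this solution and a time $T<T_*$. The constants $a$ and $\kappa$ bound $|\rho|$ and $|\rho_x|$ on $\Omega$.

### 2.3 The basic eigenfunctions and the spectral functions

For each $t$ define $E(x,t)=E(x,t,\lambda)$ by $E_x=UE$ and $E(0,t)=\mathbb I$. It is entire in $\lambda$, has determinant one, and satisfies
$$E(x,t,\lambda)=\mathbb I+\lambda\big(x\sigma+\mathbf q(x,t)-\mathbf g(t)\big)+O(\lambda^2),\qquad\lambda\to0.\tag{2.12}$$

We describe the initial line and the boundary by one parameter $y\in(-\infty,T]$. A value $y\le0$ stands for the point $(-y,0)$, and a value $y\ge0$ for $(0,y)$. Define the spectral function $S(y,\lambda)$ by $S(0,\lambda)=\mathbb I$ and
$$\partial_yS=\begin{cases}-\lambda\big(\sigma+\mathbf f'(-y)\big)S,&y<0,\\[1mm]
\Big(-\lambda v(y)\big(\sigma+\mathbf h(y)\big)+\frac12\sigma\mathbf g(y)-\dfrac{\sigma}{4\lambda}\Big)S,&y>0.\end{cases}\tag{2.13}$$
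Thus $S(y)=E(-y,0)$ for $y\le0$. The jump matrix will be
$$J(y,t,\lambda)=S(t,\lambda)S(y,\lambda)^{-1},\qquad y\le t.\tag{2.14}$$
It involves only $f$, $g$ and the product $vh$.

Let $\mathcal G$ be the group of $4\times4$ matrix functions of determinant one that are holomorphic in $\mathbb C\setminus\{0\}$ and bounded as $\lambda\to\infty$.

**Lemma 2.4.** *Let $0\le s\le t\le T$, and let $\xi:[s,t]\to[0,\infty)$ be a characteristic, that is, $\xi'=\rho(q(\xi,\tau))$. Let $N'=W(\xi(\tau),\tau,\lambda)N$ with $N(s)=\mathbb I$. Then $N(t)\in\mathcal G$ and*
$$E(\xi(t),t)\,J(s,t)=N(t)\,E(\xi(s),s).\tag{2.15}$$

**Proof.** The matrix $W$ is traceless and polynomial in $1/\lambda$, so $N(t)\in\mathcal G$.

Fix $\lambda\neq0$. By (2.4),
$$U=\lambda(\sigma+\mathbf w_x),\qquad V=\lambda\mathbf w_t+K,\qquad K=\lambda(\mathbf F-\rho\sigma)+W,$$
and $K$ is continuous. Let a superscript $n$ denote a smooth average over $[x,x+\frac1n]\times[t,t+\frac1n]$. By (2.3),
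$$\Theta_n:=U^n_t-V^n_x+[U^n,V^n]=[U^n,V^n]-[U,V]^n,$$
which tends to zero in $L^1$ on bounded subsets of $\Omega$.

Define $E_n$ and $J_n$ as above, with coefficients $U^n$ and $V^n(0,\cdot)$. Variation of constants gives
$$\partial_tE_n=V^nE_n-E_nV^n(0,t)+E_n\int_0^xE_n^{-1}\Theta_nE_n\,dx'.$$
Hence $\Psi_n(\tau)=E_n(\xi(\tau),\tau)J_n(s,\tau)$ solves $\Psi_n'=(U^n\xi'+V^n)\Psi_n$, up to a term that tends to zero in $L^1(s,t)$.

The coefficient in this equation is
$$\lambda\rho\sigma+\lambda\frac d{d\tau}\mathbf w^n(\xi(\tau),\tau)+K^n.$$
It is uniformly bounded. By (2.8) with $\ell=0$, it converges weak-$*$ to $\lambda\rho\sigma-\lambda\mathbf F+K=W$. Likewise, $U^n(\cdot,\tau)$ converges weak-$*$ to $U(\cdot,\tau)$ for each $\tau$. By (2.5), $V^n(0,\cdot)$ converges weak-$*$ to the coefficient in (2.13).

By the Arzelà–Ascoli theorem, solutions of linear ordinary differential equations converge uniformly when the coefficients are bounded and converge weak-$*$. Passing to the limit gives (2.15). ∎

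### 2.4 The matrix-valued functions $M_1$ and $M_2$

Extend the velocity $\rho$ to $x<0$ by the value $v(t)$. Let $X(t;\zeta)$ be its flow, with $X(0;\zeta)=\zeta$. For each $t$, the map $\zeta\mapsto X(t;\zeta)$ is an increasing bijection of $\mathbb R$, with difference quotients between $e^{-\kappa T}$ and $e^{\kappa T}$.

Let $z(y)$ be the label $\zeta$ of the characteristic through the point with parameter $y$:
$$z(y)=-y\quad(y\le0),\qquad X(y;z(y))=0\quad(y\ge0).$$
For $0\le s<t$,
$$X(t;z(s))-X(t;z(t))=\int_s^t\rho\big|_{(X(\tau;z(s)),\tau)}\,d\tau.$$
This has modulus at most $a(t-s)$, and equals $v(t)(t-s)+o(t-s)$ as $s\uparrow t$. So $z$ is Lipschitz and
$$z'=-\mu v\ \text{ a.e. on }(0,T),\qquad e^{-\kappa T}\le\mu(t)\le e^{\kappa T}.\tag{2.16}$$

Call a pair $(y,t)$, with $y\le t$ and $0\le t\le T$, *admissible* if $z(y)=\max_{[y,t]}z$. Put $y^+=\max(y,0)$. Since $X(\tau;z(y))$ has the sign of $z(y)-z(\tau)$, admissibility means that the characteristic from $y$ stays in $x\ge0$ for $y^+\le\tau\le t$.

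**Proposition 2.5.** *Let $(y,t)$ be admissible, and put $x=X(t;z(y))$. Then $M_1:=E(x,t)$ is entire and equals $\mathbb I$ at $\lambda=0$, and $M_2:=M_1J(y,t)$ belongs to $\mathcal G$.*

**Proof.** Apply (2.15) to this characteristic, with $s=y^+$. If $y\ge0$, then $E(\xi(s),s)=\mathbb I$. If $y<0$, then $E(\xi(s),s)=S(y)$. In both cases $M_1J(y,t)=N(t)$. ∎

### 2.5 The global relation

A *label function* is a Lipschitz function $\tilde z:(-\infty,T]\to\mathbb R$ such that $\tilde z(y)=-y$ for $y\le0$, and $v\tilde z'<0$ a.e. on $\{v\ne0\}$. An *excursion* of $\tilde z$ is an interval $[s,t]$, $s<t$, with
$$\tilde z(s)=\tilde z(t)=\max_{[s,t]}\tilde z.$$
By (2.16), $z$ is a label function. Its excursions correspond to characteristics that start at $s$, stay in $x\geq0$, and meet the boundary at $t$.

For $\tilde h\in L^\infty(0,T)$, define $\tilde J$ by (2.13)–(2.14) with $\tilde h$ in place of $h$. We say that $\tilde h$ satisfies the *global relation* if there is a label function $\tilde z$ such that
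$$\tilde J(s,t,\lambda)=O(1)\ \text{ as }\lambda\to\infty,\qquad\text{for every excursion }[s,t]\text{ of }\tilde z.\tag{2.17}$$
Equivalently, $\tilde J(s,t)\in\mathcal G$ for these intervals. This condition involves only $f$, $g$ and $\tilde h$.

**Proposition 2.6.** *Let $\tilde h\in L^\infty(0,T)$ equal $k$ a.e. on $I_+\cap(0,T)$. Then $\tilde h$ satisfies the global relation if and only if $v\tilde h=vh$ a.e.*

**Proof.** Suppose $v\tilde h=vh$, and take $\tilde z=z$. For an excursion $[s,t]$, Proposition 2.5 applies with $x=0$. Hence $J(s,t)=M_2\in\mathcal G$.

Conversely, assume (2.17). We must show that
$$H(t)=\int_0^tv(\tilde h-h)\,d\tau$$
vanishes.

For $Y$ holomorphic in $\mathbb C\setminus\{0\}$, let $[Y]$ be the coefficient of $\lambda$ in its Laurent series. Then $|[Y]|\le\max_{|\lambda|=1}|Y|$, and $[Y]=0$ for $Y\in\mathcal G$. Put $\alpha(s,t)=\mathrm{Re}\,[\tilde J(s,t)]_{11}$.

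All $O$-terms below are uniform on $|\lambda|=1$. Their constants depend only on $T$ and on bounds for $q,q_x,\tilde h$ and $\tilde z|_{[0,T]}$. The number $\delta>0$ is chosen small in terms of these constants.

*Step 1: a sign property.* Let $0\le s\le t\le T$ with $t-s\le\delta$. We show that
$$\tilde z(s)=\max_{[s,t]}\tilde z\ \Rightarrow\ \alpha(s,t)\le0,\qquad\quad \tilde z(t)=\max_{[s,t]}\tilde z\ \Rightarrow\ \alpha(s,t)\ge0.\tag{2.18}$$

In the first case put $Z(\tau)=\max_{[\tau,t]}\tilde z$ and $\Sigma=\{\tau\in[s,t]:\tilde z(\tau)=Z(\tau)\}$. The complement of $\Sigma$ in $[s,t]$ is a disjoint union of at most countably many open intervals. The function $Z$ is constant on each, so their closures are excursions. Almost everywhere on $\Sigma$ we have $\tilde z'=Z'\le0$, and hence $v\ge0$.

Define $J^0$ like $\tilde J$, but delete the term $-\lambda v(\sigma+\tilde{\mathbf h})$ from (2.13) on $\Sigma$. If that term is kept only on finitely many of the complementary intervals, the resulting matrix is a finite product of elements of $\mathcal G$. Such products converge to $J^0(s,t)$ uniformly on $|\lambda|=1$. Thus $[J^0(s,t)]=0$.

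Duhamel's formula gives
$$\tilde J(s,t)-J^0(s,t)=-\lambda\int_\Sigma v\,\tilde J(\tau,t)(\sigma+\tilde{\mathbf h})J^0(s,\tau)\,d\tau
=-\lambda\int_\Sigma v\,\big(\sigma+\tilde{\mathbf h}+O(\delta)\big)d\tau.$$
Bold matrices have zero diagonal, so $\alpha(s,t)=-(1+O(\delta))\int_\Sigma v\le0$.

In the second case use $Z(\tau)=\max_{[s,\tau]}\tilde z$. Then $v\le0$ a.e. on $\Sigma$, and the same computation gives $\alpha(s,t)\ge0$.

*Step 2: comparison with the solution.* Fix $t_0\in[0,T)$, and put
$$\Delta=[t_0,\min(t_0+\delta,T)],\qquad \eta=\max_\Delta|H|.$$
For $[s,t]\subset\Delta$ let
$$\zeta=\max_{[s,t]}z,\qquad x_-=X(s;\zeta),\qquad x_+=X(t;\zeta).$$
On $[s,t]$, the characteristic with label $\zeta$ stays in $x\ge0$ and touches $x=0$. So $0\le x_\pm\le a(t-s)$. By Lemma 2.4,
$$J(s,t)=E(x_+,t)^{-1}NE(x_-,s),\qquad N\in\mathcal G,\quad N=\mathbb I+O(t-s).$$

The matrix $G(\tau)=\tilde J(s,\tau)J(s,\tau)^{-1}$ satisfies $G'=-\lambda\mathbf H'+O(|G-\mathbb I|)$. Integrating and applying Gronwall's inequality gives $G-\mathbb I=O(\eta)$. It follows that
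$$G(t)=\mathbb I-\lambda(\mathbf H(t)-\mathbf H(s))+O((t-s)\eta).$$

For $0\le x\le1$ write
$$\tilde J(s,t)E(x,s)^{-1}=G(t)\cdot E(x_+,t)^{-1}\cdot N\cdot\big(E(x_-,s)E(x,s)^{-1}\big).$$
Each of the four factors is $\mathbb I+O(t-s+x)$. All except $N$ are also $\mathbb I+O(\eta+x_++|x-x_-|)$. Expand the product to first order and use $[N]=0$:
$$\begin{aligned}[\tilde J(s,t)E(x,s)^{-1}]={}&(x_--x-x_+)\sigma-\mathbf H(t)+\mathbf H(s)+\mathbf r\\&+O\big((t-s+x)(\eta+x_++|x-x_-|)\big).\end{aligned}\tag{2.19}$$
Here
$$r=q(x_-,s)-q(x,s)-q(x_+,t)+g(t)=O(x_++|x-x_-|).$$

We deduce three estimates.

- (a) If $\tilde z(s)=\max_{[s,t]}\tilde z$, then $x_-=O((t-s)\eta)$.
- (b) If $\tilde z(t)=\max_{[s,t]}\tilde z$, then $x_+=O((t-s)\eta)$.
- (c) If $[s,t]$ is an excursion of $\tilde z$, then $H(t)-H(s)=O((t-s)\eta)$.

Choose $\tau\in[s,t]$ with $z(\tau)=\zeta$. The interval $[s,\tau]$ has the same $x_-$ as $[s,t]$, and its $x_+$ is zero. Under the hypothesis of (a), (2.18) and (2.19) with $x=0$ give
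$$0\ge\alpha(s,\tau)=x_-+O\big((t-s)(\eta+x_-)\big).$$
Since $x_-\ge0$ and $\delta$ is small, (a) follows. The same argument on $[\tau,t]$ gives (b). For (c), the left side of (2.19) vanishes at $x=0$, and both (a) and (b) apply.

*Step 3: induction in time.* Consider the statement

$(P_t)$: $H=0$ on $[0,t]$, and $(y,t)$ is admissible for every $y\le t$ with $\tilde z(y)=\max_{[y,t]}\tilde z$.

Clearly $(P_0)$ holds. We assume $(P_{t_0})$ and prove $(P_t)$ for all $t\in\Delta$. Since $\delta$ does not depend on $t_0$, this will complete the proof.

Fix $t\in\Delta$, and let $t_1$ maximize $\tilde z$ on $[t_0,t]$. Decompose $[t_1,t]$ as in the first case of Step 1. On $\Sigma$ we have $v\ge0$ a.e., and $\tilde h=k=h$ where $v>0$. So $H'=0$ a.e. on $\Sigma$. Summing (c) over the complementary intervals gives
$$H(t)-H(t_1)=O(\delta\eta).\tag{2.20}$$

Let $y_1$ be the largest $y\le t_0$ with $\tilde z(y)=\tilde z(t_1)$. It exists because $\tilde z(t_0)\le\tilde z(t_1)$ and $\tilde z(y)\to+\infty$ as $y\to-\infty$. The interval $[y_1,t_1]$ is an excursion or a point, so $\tilde J(y_1,t_1)\in\mathcal G$.

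By $(P_{t_0})$, the pair $(y_1,t_0)$ is admissible and $\tilde J(y_1,t_0)=J(y_1,t_0)$. Proposition 2.5 now gives
$$\tilde J(t_0,t_1)E(x,t_0)^{-1}\in\mathcal G,\qquad x=X(t_0;z(y_1)).$$
Since $y_1\ge-\max_{[0,T]}\tilde z$, the number $x$ is bounded by a constant. Moreover, $\tilde J(t_0,t_1)=\mathbb I+O(\delta)$ and $[E(x,t_0)^{-1}]_{11}=-x$. Hence $x=O(\delta)$.

Apply (2.19) to $[t_0,t_1]$ with this $x$. The left side is zero, and $x_+=O(\delta\eta)$ by (b). The $(1,1)$ entry gives $x-x_-=O(\delta\eta)$. The off-diagonal entries then give $H(t_1)=O(\delta\eta)$. With (2.20) we obtain $|H(t)|\le C\delta\eta$ for all $t\in\Delta$. For $C\delta<1$ this forces $\eta=0$.

It remains to check admissibility. With $\eta=0$, the estimates above give $x=x_-$ and $x_+=0$ on $[t_0,t_1]$. Also, (a) gives $x_-=0$ on $[t_1,t]$. In terms of labels, these equalities say that
$$z(y_1)=z(t_1)=\max_{[t_0,t]}z.$$

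Now let $\tilde z(y)=\max_{[y,t]}\tilde z$. If $y\ge t_0$, then (a) on $[y,t]$ shows that $(y,t)$ is admissible. If $y<t_0$, then $\tilde z(y)\ge\tilde z(t_1)$, so $y\le y_1$. By $(P_{t_0})$,
$$z(y)=\max_{[y,t_0]}z\ge z(y_1)=\max_{[t_0,t]}z.$$
Again $(y,t)$ is admissible. This proves $(P_t)$. ∎

## 3 The Riemann-Hilbert problem

Let $D_1=\{|\lambda|<1\}$ and $D_2=\{|\lambda|>1\}\cup\{\infty\}$. For given $(y,t)$, consider the following $4\times4$ matrix RH problem.

- $M(y,t,\lambda)=M_n(y,t,\lambda)$ for $\lambda\in D_n$, where $M_n$ is holomorphic in $D_n$ and continuous up to $|\lambda|=1$.
- $M_2(y,t,\lambda)=M_1(y,t,\lambda)J(y,t,\lambda)$ for $|\lambda|=1$, with $J$ given by (2.13)–(2.14).
- $M(y,t,0)=\mathbb I$.

There are no residue conditions. When the problem has a unique solution, put
$$\hat x(y,t)=\partial_\lambda M_{11}(y,t,0),\qquad \hat q(y,t)=g(t)+\big(\partial_\lambda M_{13},\ \partial_\lambda M_{14}\big)(y,t,0).\tag{3.1}$$

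**Theorem 3.1.** *Let $\epsilon_1,\epsilon_2\in\{1,-1\}$, and let $f,g,k$ satisfy (1.5).*

*(i) Problem (1.3)–(1.4) has a unique solution on a maximal interval $[0,T_*)$, with $T_*>0$. It depends on the data as in (2.10). If $T_*<\infty$, then $\|q(\cdot,t)\|_{W^{1,\infty}}$ is unbounded as $t\uparrow T_*$.*

*(ii) Let $T<T_*$. There is $h\in L^\infty(0,T)$ that equals $k$ on $I_+\cap(0,T)$ and satisfies the global relation (2.17). It is unique a.e. on $\{v\ne0\}$, where it is the Neumann value of $q$. Thus the data and the global relation determine $J$.*

*(iii) Let $y\in Y:=(-\infty,0)\cup(I_+\cap(0,T))$. As $t$ increases from $y^+$, the RH problem is uniquely solvable up to and including the first time $t>y^+$ at which $\hat x(y,t)=0$. If there is no such time, it is uniquely solvable up to $T$.*

*(iv) For $0<t\le T$ put*
$$Y_t=\{y\in Y:\ y<t,\ \hat x(y,\tau)>0\text{ for }y^+<\tau\le t\}.$$
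*Then $\hat x(\cdot,t)$ is strictly decreasing on $Y_t$, its image has full measure in $(0,\infty)$, and*
$$q(\hat x(y,t),t)=\hat q(y,t),\qquad y\in Y_t.\tag{3.2}$$
*In particular, the graph of $q(\cdot,t)$ is the closure of $\{(\hat x(y,t),\hat q(y,t)):y\in Y_t\}$.*

**Proof.** Parts (i) and (ii) are Propositions 2.3 and 2.6.

Let $(y,t)$ be admissible. Proposition 2.5 gives a solution $M$ of the RH problem with $\det M=1$. If $\tilde M$ is another solution, then $\tilde MM^{-1}$ has no jump, is bounded, and equals $\mathbb I$ at $\lambda=0$. By Liouville's theorem, $\tilde M=M$. From (2.12) we obtain
$$\hat x(y,t)=X(t;z(y)),\qquad \hat q(y,t)=q(\hat x(y,t),t).\tag{3.3}$$

For $y\in Y$, the characteristic from $y$ lies in $x>0$ immediately after the time $y^+$. The pair $(y,t)$ is admissible up to and including the first later time at which this characteristic meets $x=0$. With (3.3), this proves (iii) and (3.2). It also shows that
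$$Y_t=\{y\in Y:\ y<t,\ z(\tau)<z(y)\text{ for }y<\tau\le t\}.$$
Hence $z$, and therefore $\hat x(\cdot,t)$, is strictly decreasing on $Y_t$.

Finally, let $x>0$ and write $x=X(t;\zeta)$, so that $\zeta>z(t)$. Let $y$ be the largest parameter below $t$ with $z(y)=\zeta$. Then $z<\zeta$ on $(y,t]$, and $x=\hat x(y,t)$. If $y>0$, the characteristic enters $x>0$ at time $y$, so $v(y)\ge0$.

Thus $y\in Y_t$ unless $y\in\{0\}\cup\{v=0\}$. By (2.16), $z'=0$ a.e. on this exceptional set, so the Lipschitz function $z$ maps it to a null set. The Lipschitz map $X(t;\cdot)$ preserves null sets. This proves that the image has full measure. The last assertion follows from the continuity of $q$. ∎

**Remark 3.2.** Suppose that $v\ge0$ on $[0,T]$. This always holds in the focusing case, and in the focusing-defocusing case it means $|q_1(0,t)|\ge|q_2(0,t)|$. Then $vh=vk$, so $J$ is obtained from the prescribed data by solving linear ordinary differential equations. By (2.16), every pair $y\le t$ is admissible, and (3.3) parametrizes the whole graph. In this case the IBV problem is reduced to linear problems, with no constraint on the data beyond (1.5).

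**Remark 3.3.** The Neumann data in (1.4) are exactly the right amount. By (i), the values of $k$ on $I_+$ are free, and different values give different solutions. On $\{v<0\}$ the Neumann value is already determined. When $v$ changes from negative to positive, a determined value is followed by a free one. So $q_x$ is in general discontinuous even for smooth data, which is why we work with Lipschitz solutions.

## 4 Conclusions and discussions

We have shown that the half-line problem for the coupled complex short pulse equation is well posed when the Neumann value is prescribed on the inflow set only. The global relation (2.17) characterizes the remaining Neumann value. One RH problem on the unit circle then gives the solution throughout its interval of existence. Since $U$ is never diagonalized, the sign of $1+2\rho(q_x)$ plays no role, and no discrete spectrum has to be located.

Two limitations remain. First, on the outflow set the Neumann value is not given in closed form. It is the unique solution of the nonlinear relation (2.17), and on successive short time intervals the iteration in Proposition 2.3 computes $\int vh$ through (2.5). Second, we have not determined which data give $T_*=\infty$, or how to continue a solution after blow-up. A large-time analysis of the jump matrix (2.14) is a natural next step.

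## References

1. T. Schäfer and C. E. Wayne, Propagation of ultra-short optical pulses in cubic nonlinear media, *Physica D* 196 (2004), 90–105.
2. A. Sakovich and S. Sakovich, The short pulse equation is integrable, *J. Phys. Soc. Japan* 74 (2005), 239–241.
3. A. Boutet de Monvel, D. Shepelsky and L. Zielinski, The short pulse equation by a Riemann–Hilbert approach, *Lett. Math. Phys.* 107 (2017), 1345–1373.
4. G. M. Coclite and L. di Ruvo, Wellposedness of bounded solutions of the non-homogeneous initial boundary for the short pulse equation, arXiv:1407.1248.
5. A. S. Fokas, A unified transform method for solving linear and certain nonlinear PDEs, *Proc. R. Soc. Lond. A* 453 (1997), 1411–1443.
6. A. S. Fokas, A. R. Its and L.-Y. Sung, The nonlinear Schrödinger equation on the half-line, *Nonlinearity* 18 (2005), 1771–1822.
7. J. Lenells, Initial-boundary value problems for integrable evolution equations with 3×3 Lax pairs, *Physica D* 241 (2012), 857–875.
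8. I. Karpenko and D. Shepelsky, The Short Pulse equation on the half lines: a Riemann–Hilbert approach, arXiv:2611.08105.
9. I. Karpenko and D. Shepelsky, The modified Camassa–Holm equation on the half line: a Riemann–Hilbert approach, *Stud. Appl. Math.* 156 (2026); arXiv:2512.05274.
10. I. Karpenko, D. Shepelsky and I. Tylevna, The Short Wave equation on the half-line by the Unified Transform Method, arXiv:2609.07881.
11. B.-F. Feng, Complex short pulse and coupled complex short pulse equations, *Physica D* 297 (2015), 62–75.
12. A. Gkogkou, B. Prinari, B.-F. Feng and A. D. Trubatch, Inverse scattering transform for the complex coupled short-pulse equation, *Stud. Appl. Math.* 148 (2022), 918–963.
13. J. Yang and Z.-N. Zhu, A coupled focusing-defocusing complex short pulse equation: multisoliton, breather, and rogue wave, *Chaos* 28 (2018), 093103.
14. B.-B. Hu, T.-C. Xia and W.-X. Ma, An initial-boundary value problem for the coupled focusing-defocusing complex short pulse equation with a 4×4 Lax pair, arXiv:1712.06449.
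15. I. M. Krichever, An analogue of d'Alembert's formula for the equations of the principal chiral field and for the sine-Gordon equation, *Dokl. Akad. Nauk SSSR* 253 (1980), 288–292.
16. D. Brander and M. Svensson, The geometric Cauchy problem for surfaces with Lorentzian harmonic Gauss maps, arXiv:1009.5661.
17. A. V. Skorokhod, Stochastic equations for diffusion processes in a bounded region, *Theory Probab. Appl.* 6 (1961), 264–274.
18. P.-L. Lions, Neumann type boundary conditions for Hamilton–Jacobi equations, *Duke Math. J.* 52 (1985), 793–820.
19. V. Perrollaz, Initial boundary value problem and asymptotic stabilization of the Camassa–Holm equation on an interval, *J. Funct. Anal.* 259 (2010), 2333–2365.
20. F. Noisette, Uniqueness for the Camassa–Holm equation with non-homogeneous boundary conditions, arXiv:2303.12372.
21. B. Hambly and T. Lyons, Uniqueness for the signature of a path of bounded variation and the reduced path group, *Ann. of Math.* 171 (2010), 109–167.
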